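\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\ist}{\operatorname{ist}}
\newcommand{\problem}[3]{\medskip\noindent\fbox{\begin{minipage}{0.96\textwidth}
{\sc #1}\\ {\bf Input:} #2\\ {\bf Output:} #3\end{minipage}}\medskip}

\title{Complexity of Independent Spanning Trees in Directed Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spanning trees of a rooted directed graph are independent if, for every vertex, its paths to the root in these trees are internally disjoint. We determine, for every $k$, the complexity of deciding whether $k$ independent spanning trees exist. For $k\le 2$ the problem is known to be solvable in linear time. We show that it is NP-complete for every fixed $k\ge3$. This holds even if every vertex has $k$ internally disjoint paths to the root and the strong components have bounded size. Huck showed in 1995 that these paths do not always give $k$ trees. Our result shows that, unless $\mathrm{NP}=\mathrm{coNP}$, no stronger condition gives a good characterization.

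We also show that the maximum number of independent spanning trees is hard to approximate. There is an absolute constant $\delta>0$ such that, for every $k$ divisible by $4$, it is NP-hard to distinguish rooted $k$-connected digraphs that have $k$ such trees from those that have fewer than $(1-\delta)k$.
\end{abstract}

\section{Introduction}

Let $D$ be a simple digraph with a root $r$. A \emph{spanning tree} $T$ of $D$ has one arc leaving each vertex $v\ne r$ and contains a directed path $T(v)$ from $v$ to $r$. Spanning trees $T_1,\dots,T_t$ are \emph{independent} if, for every $v\neq r$, no two of the paths $T_1(v),\dots,T_t(v)$ share an arc or a vertex other than $v$ and $r$. We write $\ist(D)$ for the largest such $t$. These trees are also called independent branchings, independent arborescences, or divergent spanning trees. They are often directed away from the root, which is equivalent after reversing all arcs.

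Itai and Rodeh~\cite{IR88} introduced independent trees for fault-tolerant communication. With $t$ of them, every vertex keeps a route to the root after any $t-1$ other non-root vertices fail, and it needs to store only $t$ pointers.

\paragraph*{The connectivity condition.}
The digraph $D$ is \emph{rooted $k$-connected} if every $v\ne r$ has $k$ paths to $r$ that pairwise share no arc and no internal vertex. This is necessary for $\ist(D)\ge k$, and it can be tested by maximum flow computations. If the paths are only required to be arc-disjoint, the corresponding condition is also sufficient, by Edmonds' branching theorem~\cite{Edm73}, and the trees can be found in polynomial time~\cite{Lov76}.

\paragraph*{Prologue.}
A conjecture attributed to Frank asserted the vertex version of Edmonds' theorem: every rooted $k$-connected digraph has $k$ independent spanning trees. Whitty~\cite{Whi87} proved it for $k=2$, and Georgiadis and Tarjan~\cite{GT16} find the two trees in linear time. Huck disproved the conjecture for every $k\ge3$~\cite{Huc95} and proved it for acyclic digraphs, with parallel arcs allowed~\cite{Huc99}. For undirected graphs the analogous conjecture of Zehavi and Itai~\cite{ZI89} holds for $k\le4$~\cite{IR88,CM88,ZI89,CLY06}; see~\cite{DFKPY25} for a recent account.

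Huck's counterexample rules out the natural characterization. It leaves open whether some other characterization exists, and whether the trees can be found efficiently when they do exist. To our knowledge, this question was unresolved for every $k\ge 3$.

The closest hardness results that we know concern other packing problems. Fortier, Kir\'aly, Szigeti and Tanigawa~\cite{FKST20} proved NP-completeness for packing spanning arborescences under a matroid constraint. Sun and Yeo~\cite{SY23} proved it for packing internally disjoint directed Steiner trees. In the latter problem a non-terminal belongs to at most one tree and need not be spanned. Here every vertex must be spanned by all the trees, and it may be internal in all of them. This is the main obstacle to a reduction. Each vertex of a gadget needs $k$ outgoing paths of its own, and these paths give other vertices ways around the gadget.

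\paragraph*{Problem statements and results.}
We study the following problems.

\problem{$k$ Independent Trees}{A digraph $D$ with a root $r$}{Whether $\ist(D)\ge k$.}

\problem{Maximum Independent Trees}{A digraph $D$ with a root $r$}{The value $\ist(D)$.}

\begin{theo}{\bf (Hardness of the decision problem)}\label{thm:exact}
For every fixed $k\ge3$, {\sc $k$ Independent Trees} is NP-complete. This holds even for rooted $k$-connected digraphs in which every out-degree is at most $k+2$ and every strong component has at most $\max\{12,k\}$ vertices.
\end{theo}

With the linear-time algorithm for $k\le2$, this settles the complexity for every $k$. One could still hope to find nearly $\ist(D)$ trees when $k$ is large. The next theorem excludes this.

\begin{theo}{\bf (Hardness of approximation)}\label{thm:gap}
There is an absolute constant $\delta>0$ with the following property. For every positive integer $k$ divisible by $4$, it is NP-hard to distinguish rooted $k$-connected digraphs with $\ist(D)=k$ from those with $\ist(D)<(1-\delta)k$. In particular, {\sc Maximum Independent Trees} has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.
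\end{theo}

Both proofs are self-contained apart from the standard results listed in Appendix~\ref{app}.

\paragraph*{Notations.}
We write $[n]=\{1,\dots,n\}$. A \emph{clique} has arcs in both directions between any two of its vertices. We often use the fact that an arc lies in at most one tree of an independent family, since it is the first arc of the path from its tail.

\paragraph*{Organization of the paper.}
Section~\ref{sec:exact} introduces the ring gadget and proves Theorem~\ref{thm:exact}. Section~\ref{sec:gap} proves Theorem~\ref{thm:gap}. Section~\ref{sec:concl} gives two further consequences and the questions that remain.

\section{Hardness of the decision problem}\label{sec:exact}

Section~\ref{sec:overview} describes the idea of the reduction and proves the lemmas on which both theorems rest. Section~\ref{sec:formal} gives the reduction.

\subsection{Overview of our reduction}\label{sec:overview}

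Take $k=3$. A vertex with arcs to two fixed vertices $g$ and $h$ can send the first tree through $g$ and the second through $h$, or the other way round. This stores a bit. Acyclic gadgets suffice to check a clause, but they cannot force two bits to differ. For that we use a cyclic gadget, the \emph{ring}. In each block of a ring, one tree leaves and the other two move on along parallel strands. Whenever the leaving tree changes, the arrangement of the three trees changes by a transposition. So the number of changes around the ring must be even. This parity condition lets us compare bits stored on different pairs of trees, and three comparisons produce a negation.

Theorem~\ref{thm:gap} needs the same gadget when a few trees are missing, so we analyze it in that generality.

\paragraph*{Gates.}
In all our digraphs, the in-neighbors of $r$ form a clique $\Omega$ of $k$ vertices, called \emph{gates}. The vertices outside $\Omega\cup\{r\}$ are \emph{inner}. No arc leads from $\Omega\cup\{r\}$ to an inner vertex. Only $k$ arcs enter $r$, so $\ist(D)\le k$. We will name trees after gates, and we then call the gates \emph{colors}.

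\begin{lem}\label{lem:gates}
Suppose that $D$ has $k-\sigma$ independent spanning trees. Then there are a set $\Gamma\subseteq\Omega$ with $s:=k-|\Gamma|\le2\sigma$ and independent spanning trees $(T_i)_{i\in\Gamma}$ such that, for every inner vertex $v$, the path $T_i(v)$ ends with the arc $(i,r)$ and avoids $\Gamma\setminus\{i\}$.
\end{lem}

Call $T_i(v)$ \emph{pure} if $i$ is its only gate. An impure path contains one of the $s$ gates outside $\Gamma$. Hence at most $s$ of the paths from any one inner vertex are impure.

To construct $k$ trees it is enough to describe paths to the gates. A \emph{routing} gives each inner vertex $v$ a successor in each color $i\in\Omega$, subject to two conditions:
\begin{itemize}
\item following the successors in color $i$ from $v$ gives a path $P_i(v)$ that ends at gate $i$ and meets no other gate;
\item the $k$ paths $P_i(v)$ pairwise share only $v$.
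\end{itemize}
We let $P_i(i)$ be the one-vertex path. A routing gives $k$ independent spanning trees: in tree $i$, let gate $i$ point to $r$ and let the other gates point to $i$. Conversely, $k$ independent spanning trees give a routing, by Lemma~\ref{lem:gates} with $\sigma=0$.

\begin{defi}[Ring]
Let $N\ge3$ and $1\le w<k$, and let $X_1,\dots,X_N$ be sets of $k-w$ existing vertices each. The \emph{ring of width $w$ with exits $(X_1,\dots,X_N)$} consists of new disjoint cliques $B_1,\dots,B_N$ of $k$ vertices each, called \emph{blocks}. Their indices are taken modulo $N$. Each vertex of a block has exactly one arc leaving that block.
\begin{itemize}
\item The block $B_j$ has $w$ vertices $b_{j,1},\dots,b_{j,w}$ with the \emph{strand arcs} $(b_{j,l},b_{j+1,l})$. The cycle $b_{1,l},\dots,b_{N,l}$ is \emph{strand} $l$.
\item The other $k-w$ vertices of $B_j$ are matched to $X_j$ by \emph{exit arcs}.
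\end{itemize}
No arc enters a ring from outside.
\end{defi}

Fix trees as in Lemma~\ref{lem:gates}, and put $u_j=b_{j,1}$. The first arc by which $T_i(u_j)$ leaves $B_j$ is the \emph{active arc} of color $i$ in $B_j$. Different colors have different active arcs, so exactly $s$ of the $k$ arcs leaving $B_j$ are inactive. We say that $i$ \emph{is on strand $l$ in $B_j$} or \emph{exits at $B_j$}, according to its active arc.

A color $i\in\Gamma$ is \emph{good} for the ring if the following hold for every $j$.
\begin{description}
\item[(R1)] The path $T_i(u_j)$ is pure.
\item[(R2)] If $i$ is on strand $l$ in $B_j$, then either $i$ is on strand $l$ in $B_{j+1}$ or it exits at $B_{j+1}$. In both cases $T_i(u_j)$ contains the active arc of color $i$ in $B_{j+1}$.
\item[(R3)] If $X_j\subseteq\Omega$, then $i$ exits at $B_j$ if and only if $i\in X_j$.
\end{description}

\begin{lem}\label{lem:good}
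All but at most $4Ns$ colors of $\Gamma$ are good.
\end{lem}

In the other direction, a \emph{schedule} for a ring is a bijection, for each $j$, between $\Omega$ and the arcs leaving $B_j$, with two properties. First, a color on strand $l$ in $B_j$ is on strand $l$ in $B_{j+1}$ or exits there. Second, every color exits at some block. Let $x_j(i)$ be the head of the first exit arc given to color $i$ in $B_j,B_{j+1},\dots$.

\begin{lem}\label{lem:schedule}
Suppose that the exits of a ring, and all vertices reachable from them, have been routed. Suppose that the ring has a schedule in which $x_j(i)$ is never a gate other than $i$, and in which for each $j$ the paths $P_i(x_j(i))$, $i\in\Omega$, are pairwise vertex-disjoint. Then the routing extends to the ring.
\end{lem}

Finally, call $v\ne r$ \emph{safe} if it reaches $r$ in $D-Y$ for every set $Y$ of at most $k-1$ vertices with $v,r\notin Y$. Gates are safe, and so is any vertex with at least $k$ safe out-neighbors. If all inner vertices are safe, then $D$ is rooted $k$-connected. For inner vertices this follows from Menger's theorem, and a gate has its $k$ paths inside $\Omega\cup\{r\}$.

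\begin{lem}\label{lem:safe}
If $X_1\cup\dots\cup X_N$ consists of at least $k$ vertices, all of them safe, then every vertex of the ring is safe.
\end{lem}

We now prove the four lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:gates}]
Each tree contains at least one of the $k$ arcs entering $r$, and no two trees share one. If $t$ of the trees contain exactly one, then $t+2(k-\sigma-t)\le k$, so $t\ge k-2\sigma$. Keep these $t$ trees, and name each after the tail of its arc into $r$. For an inner vertex $v$, the gate $i$ is an internal vertex of $T_i(v)$. By independence it lies on no other path from $v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Fix $j$. At most $s$ colors violate (R1).

Let $i$ be on strand $l$ in $B_j$. The path $T_i(u_j)$ enters $B_{j+1}$ at $b_{j+1,l}$; let $a_i$ be the arc by which it next leaves $B_{j+1}$. The arcs $a_i$ are distinct, so at most $s$ of them are inactive. If $a_i$ is active, then it is the active arc of color $i$, because it lies in $T_i$. Suppose that $a_i$ lies on a strand $l'\ne l$. Then $T_i(u_j)$ contains $b_{j+1,l'}$. No other path from $u_j$ contains this vertex, so the arc $(b_{j,l'},b_{j+1,l'})$ is inactive. Different colors give different $l'$, so this happens for at most $s$ colors. Thus at most $2s$ colors violate (R2).

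Now let $X_j\subseteq\Omega$. If $i$ exits at $B_j$ and $T_i(u_j)$ is pure, then the head of its active arc is $i$, so $i\in X_j$. Conversely, let $i\in X_j\cap\Gamma$. If the exit arc from $B_j$ to $i$ is active, then its color is $i$, since the other paths avoid that gate. So at most $s$ further colors violate (R3). Summing over $j$ gives the bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
In color $i$, let the tail of the arc given to $i$ in $B_j$ follow that arc, and let the other vertices of $B_j$ point to this tail. Fix $v\in B_j$. Every color exits somewhere, so $P_i(v)$ leaves the ring before it can return to $B_j$. It then continues as $P_i(x_j(i))$. Outside the ring the paths are disjoint by assumption.

Inside $B_j$, the path $P_i(v)$ contains only $v$ and the tail of its own arc. The paths that reach a later block enter it on distinct strands. Each of them either leaves at once on the same strand or moves to the tail of its own exit arc, which lies on no strand. Hence the paths share only $v$.
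\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:safe}]
Let $v\in B_j$ and $|Y|\le k-1$, with $v,r\notin Y$. It suffices to reach some exit in $D-Y$. This is immediate if an exit arc of $B_j$ has both ends outside $Y$. Otherwise $Y$ contains $k-w$ vertices that lie on no strand, so some strand avoids $Y$. Along that strand, $v$ reaches every vertex of the ring outside $Y$. The ring has $k$ exit arcs with distinct heads. These arcs are vertex-disjoint, so one of them avoids $Y$.
\end{proof}

\subsection{Formal reduction (Proof of Theorem~\ref{thm:exact})}\label{sec:formal}

The problem is clearly in NP. We first treat $k=3$, with $\Omega=\{1,2,3\}$. Every ring in this subsection has width $2$, so each of its exits is a single vertex.

\begin{lem}\label{lem:parity}
Consider three independent spanning trees and a ring with exits $(x_1,\dots,x_N)$. Let $o_j$ be the color that exits at $B_j$.
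\begin{itemize}
\item[(i)] Each of the three colors occurs among $o_1,\dots,o_N$.
\item[(ii)] The number of indices $j$ with $o_j\ne o_{j+1}$ is even.
\item[(iii)] If $o_j\ne o_{j+1}$, then $T_{o_j}(x_j)$ and $T_{o_{j+1}}(x_{j+1})$ share only $r$.
\end{itemize}
\end{lem}

\begin{proof}
Here $s=0$, so all colors are good. By (R2), a color that never exits stays on one strand. Its tree then contains a cycle, which is impossible. This proves (i).

Let $\pi_j$ list the colors on strand $1$, on strand $2$ and on the exit arc of $B_j$. If $o_{j+1}=o_j$, then (R2) gives $\pi_{j+1}=\pi_j$. Otherwise the third color keeps its strand, and $\pi_{j+1}$ arises from $\pi_j$ by exchanging $o_j$ and $o_{j+1}$. Since $\pi_{N+1}=\pi_1$, the number of exchanges is even. This proves (ii).

If $o_j\ne o_{j+1}$, then $T_{o_j}(u_j)$ contains $x_j$, and by (R2) the path $T_{o_{j+1}}(u_j)$ contains $x_{j+1}$. So (iii) follows from independence at $u_j$.
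\end{proof}

For example, the ring with exits $(1,2,3)$ has three changes. It gives a rooted $3$-connected digraph on $13$ vertices without three independent spanning trees, and so recovers Huck's result~\cite{Huc95} for $k=3$.

\paragraph*{Switches.}
Add two \emph{hubs} $g$ and $h$, each with arcs to the three gates. A \emph{switch of type $c$} is a vertex whose out-neighbors are $g$, $h$ and the gate $c$. In any routing, a switch $e$ of type $c$ sends color $c$ directly to its gate and sends the other two colors through different hubs. Let $e(i)\in\{g,h\}$ be the hub used by color $i\ne c$. Either of the two choices routes the switch.

Let $\{p,q,c\}=\{1,2,3\}$, let $e$ be a switch of type $c$, and let $a$ be a switch of type $q$. The \emph{comparison ring} of $(e,a)$ is the ring with exits $(c,e,a,q)$.

\begin{lem}\label{lem:compare}
A routing of the hubs and of $e$ and $a$ extends to their comparison ring if and only if $e(p)=a(p)$.
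\end{lem}

\begin{proof}
Suppose that it extends. Then $o_1=c$ and $o_4=q$ by (R3), and $p\in\{o_2,o_3\}$ by Lemma~\ref{lem:parity}(i). If $(o_2,o_3)$ is $(p,p)$, $(p,q)$ or $(c,p)$, then the cyclic word $c,o_2,o_3,q$ has three changes, contrary to Lemma~\ref{lem:parity}(ii). Two cases remain, and we apply Lemma~\ref{lem:parity}(iii) with $j=2$ to each.
\begin{itemize}
\item If $(o_2,o_3)=(p,c)$, then $e(p)\ne a(c)$.
\item If $(o_2,o_3)=(q,p)$, then $e(q)\ne a(p)$.
\end{itemize}
There are only two hubs, so both cases give $e(p)=a(p)$.

Conversely, suppose that $e(p)=a(p)$, and use the following schedule.
\[
\begin{array}{l|cccc}
 & B_1&B_2&B_3&B_4\\\hline
\text{exit arc}&c&q&p&q\\
\text{strand }1&p&p&q&p\\
\text{strand }2&q&c&c&c
\end{array}
\]
For every $j$ we have $x_j(c)=c$, $x_j(p)=a$ and $x_j(q)\in\{e,q\}$. The paths $P_p(a)$ and $P_q(e)$ are disjoint, because $a(p)=e(p)\ne e(q)$. So Lemma~\ref{lem:schedule} applies.
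\end{proof}

\paragraph*{The digraph $D_\varphi$.}
Let $\varphi$ be a $3$-CNF formula with three distinct literals in each clause. Besides the root, the gates and the hubs, $D_\varphi$ contains the following.
\begin{itemize}
\item A switch $\tau$ of type $3$.
\item For each variable $x$, switches $x,x',x'',\bar x$ of types $3,1,2,3$, and the comparison rings of $(x,x')$, $(x',x'')$ and $(x'',\bar x)$.
\item For each clause $K$, two vertices $z_K$ and $y_K$. The out-neighbors of $z_K$ are the switches of the three literals of $K$, the switch $\tau$ and the gate $3$. The out-neighbors of $y_K$ are $z_K$, $\tau$ and the gate $3$.
\end{itemize}
The hubs, the switches, the vertices $z_K$ and the vertices $y_K$ are safe, in this order, since each has at least three safe out-neighbors. The rings are safe by Lemma~\ref{lem:safe}. So $D_\varphi$ is rooted $3$-connected.

\begin{lem}\label{lem:sat}
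The formula $\varphi$ is satisfiable if and only if $\ist(D_\varphi)=3$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:compare}, the three rings of a variable $x$ can be routed exactly when
\begin{equation}\label{eq:neg}
x(2)=x'(2),\qquad x'(3)=x''(3),\qquad x''(1)=\bar x(1).
\end{equation}
If $x(1)=g$, these equations give in turn $x'(2)=h$, $x''(3)=g$ and $\bar x(1)=h$. The case $x(1)=h$ is symmetric. So (\ref{eq:neg}) has exactly two solutions, and $\bar x(1)\ne x(1)$ in both.

Suppose that $D_\varphi$ has a routing. Call a literal $\ell$ true if $\ell(1)=\tau(1)$. By the previous paragraph, this is a truth assignment. Fix a clause $K$. The vertex $y_K$ has three out-arcs and sends color $3$ to its gate. So it sends a color $i$ to $z_K$ and a color $j$ to $\tau$, where $\{i,j\}=\{1,2\}$. The successor of $z_K$ in color $i$ is not the gate $3$. It is not $\tau$ either, since $\tau$ lies on $P_j(y_K)$. Hence it is a literal $\ell$ of $K$. The paths $P_i(y_K)$ and $P_j(y_K)$ use different hubs, so $\ell(i)\ne\tau(j)$. It follows that $\ell(i)=\tau(i)$, and $\ell$ is true.

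Conversely, take a satisfying assignment. Put $\tau(1)=g$. For each variable, choose the solution of (\ref{eq:neg}) in which its true literal $\ell$ has $\ell(1)=g$, and route its rings. Let $z_K$ send color $1$ to a true literal of $K$, and let $y_K$ send color $1$ to $z_K$. Let both send color $2$ to $\tau$ and color $3$ to its gate. For both vertices, color $1$ then passes through $g$ and color $2$ through $h$, and the three paths are disjoint. This is a routing.
\end{proof}

For $k>3$, add $k-3$ gates and an arc from every inner vertex to each new gate. A set of at most $k-1$ vertices either misses a new gate or contains at most two old vertices. So the new digraph is rooted $k$-connected. A routing of $D_\varphi$ extends by sending each new color directly to its gate. Conversely, in a routing of the new digraph the colors $1,2,3$ avoid the new gates, so they form a routing of $D_\varphi$.

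All out-degrees are at most $k+2$. The nontrivial strong components are $\Omega$ and the rings, and each ring has $12$ vertices. This proves Theorem~\ref{thm:exact}. \qed

\section{Hardness of approximation}\label{sec:gap}

The parity argument fails once a single tree may be omitted. We replace it by a counting argument, which tolerates the loss of a constant fraction of the trees. Section~\ref{sec:sep} builds a ring that forces two sets of hubs to be almost disjoint. Section~\ref{sec:col} uses such rings to encode graph coloring.

\subsection{Selectors and separation rings}\label{sec:sep}

Let $k=4m$, and split $\Omega$ into four \emph{classes} $\Omega_1,\dots,\Omega_4$ of $m$ gates each. Add a set $H$ of $3m$ hubs, each with arcs to all the gates.

\begin{defi}[Selector]
A \emph{selector} of class $P$ consists of a clique $A=\{a_1,\dots,a_m\}$ and further vertices $a'_1,\dots,a'_m$. Each $a_l$ has an arc to $a_l'$, and each $a'_l$ has arcs to all the hubs. All $2m$ vertices have arcs to the $3m$ gates outside $P$. We denote the selector by $A$.
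\end{defi}

The hubs are safe, and so are the vertices $a'_l$. A set of at most $4m-1$ vertices either misses a gate outside $P$ or misses one of the $m$ pairs $\{a_l,a'_l\}$. So the vertices $a_l$ are safe too.

Given trees as in Lemma~\ref{lem:gates}, the \emph{shadow} $S(A)$ is the set of hubs $h$ such that, for some $l$, the arcs $(a_l,a'_l)$ and $(a'_l,h)$ lie in the same tree. Each $l$ contributes at most one hub, so $|S(A)|\le m$. A pure path of a color in $P$ cannot use an arc to a gate outside $P$. Therefore
\begin{equation}\label{eq:shadow}
\text{every pure path of a color in $P$ that meets $A$ contains a hub of $S(A)$.}
\end{equation}

Any $m$ hubs $h_1,\dots,h_m$ can be made the shadow. Write $P=\{p_1,\dots,p_m\}$. In color $p_l$, let $a_l$ point to $a'_l$, let the rest of $A$ point to $a_l$, and let all of $a_1',\dots,a_m'$ point to $h_l$. Send every other color directly to its gate. We call this the \emph{standard routing} with that shadow.

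Let $A$ and $E$ be selectors of different classes $P$ and $Q$, and let $C$ and $Z$ be the other two classes. The \emph{separation ring} of $A$ and $E$ is the ring of width $3m$ with exits
\[
(C,\;E,\;A,\;Z,\;P,\;Q).
\]
Its vertices are safe by Lemma~\ref{lem:safe}.

\begin{lem}\label{lem:sepyes}
Standard routings of $A$ and $E$ with disjoint shadows extend to their separation ring.
\end{lem}

\begin{proof}
Split the strands into three groups of $m$, and use the following schedule.
\[
\begin{array}{l|cccccc}
 & B_1&B_2&B_3&B_4&B_5&B_6\\\hline
\text{exit arcs}&C&Q&P&Z&P&Q\\
\text{group }1&P&P&Q&Q&Q&P\\
\text{group }2&Q&C&C&C&C&C\\
\text{group }3&Z&Z&Z&P&Z&Z
\end{array}
\]
The $l$-th color of a class takes the $l$-th strand of its group. When it exits, it goes to its own gate or to the $l$-th vertex of the selector. The paths that continue from $E$ and $A$ use distinct selector vertices. They also use distinct hubs, since the shadows are disjoint. So Lemma~\ref{lem:schedule} applies.
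\end{proof}

The next lemma shows that every large family of trees nearly follows this schedule in $B_2$ and $B_3$.

\begin{lem}\label{lem:sepno}
Consider trees as in Lemma~\ref{lem:gates}, and put $\eta=475s$. If $A$ and $E$ have a separation ring, then
\[
|S(A)|\ge m-\eta,\qquad |S(E)|\ge m-\eta,\qquad |S(A)\cap S(E)|\le\eta .
\]
\end{lem}

\begin{proof}
Let $e$ be the number of gates that are not good colors for this ring. By Lemma~\ref{lem:good}, $e\le s+24s=25s$. By (R3), the good colors that exit at $B_4,B_5,B_6,B_1$ are exactly those in $Z,P,Q,C$, respectively. By (R2), a good color keeps its strand until it exits.

\medskip\noindent
\emph{Step 1: the blocks with gate exits.}
The good colors of $C$ occupy the same set $R_C$ of strands in $B_4$, $B_5$ and $B_6$. The good colors of $Z$ occupy the same set $R_Z$ in $B_5$, $B_6$ and $B_1$. These two sets are disjoint. Let $M$ be the set of the remaining strands, so that $|M|\le m+e$.

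The good colors of $P$ lie in $M$ in $B_6$, and hence in $B_1$. The good colors of $Q$ lie in $M$ in $B_5$, and they were on the same strands in $B_4$. Each class has at least $m-e$ good colors. Consequently,
\begin{equation}\label{eq:M}
\begin{aligned}
&\text{in $B_4$, at most $2e$ good colors of $P$ lie in $M$;}\\
&\text{in $B_1$, at most $2e$ good colors of $Q$ lie in $M$.}
\end{aligned}
\end{equation}

\noindent
\emph{Step 2: $P$ and $Q$ take almost all exit arcs of $B_2$ and $B_3$.}
Consider a good color of $P\cup Q$ that exits at neither $B_2$ nor $B_3$. It is on the same strand in $B_1$ and in $B_4$, and by Step~1 this strand is in $M$. By (\ref{eq:M}), there are at most $2e$ such colors in each of $P$ and $Q$. Hence at least $2m-5e$ colors of $P\cup Q$ exit at $B_2$ or $B_3$.

These two blocks have $2m$ exit arcs in total. So at most $5e$ colors of $C$ exit at one of them. Every other good color of $C$ is on the same strand in $B_2$ as in $B_4$. Thus all but at most $5e$ strands of $R_C$ carry a color of $C$ in $B_2$.

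\medskip\noindent
\emph{Step 3: $Q$ exits at $B_2$ and $P$ at $B_3$.}
In $B_1$, the good colors of $Q$ avoid $R_Z$, so by (\ref{eq:M}) at least $m-3e$ of them lie in $R_C$. By Step~2, at most $5e$ of these can keep their strand in $B_2$. So at least $m-8e$ good colors of $Q$ exit at $B_2$.

This leaves at most $8e$ exit arcs of $B_2$ for colors of $P$. At most $2e$ good colors of $P$ exit at neither $B_2$ nor $B_3$. So at least $m-11e$ good colors of $P$ are on a strand in $B_2$ and exit at $B_3$.

\medskip
Now consider the paths from $u_2$. Those of the $m-8e$ colors of $Q$ meet $E$. Those of the $m-11e$ colors of $P$ meet $A$, by (R2). All of them are pure by (R1), and they are internally disjoint. By (\ref{eq:shadow}),
\[
|S(A)\cup S(E)|\ge 2m-19e\ge 2m-\eta .
\]
Each shadow has at most $m$ elements, and the three inequalities follow.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}\label{sec:col}

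Let $\varepsilon$ be the constant of Lemma~\ref{lem:petrank}, and put $\delta=\varepsilon/53200$. Given an undirected graph $G$, build a digraph $D_G$ as follows.

For each vertex $v$ of $G$ and each $i\in[3]$, add a selector $A_{v,i}$ of class $\Omega_i$ and a selector $A'_{v,i}$ of class $\Omega_4$. Add separation rings for the following pairs.
\begin{itemize}
\item[(a)] $A_{v,i}$ and $A_{v,j}$, for every $v$ and all $i<j$.
\item[(b)] $A'_{v,i}$ and $A_{v,j}$, for every $v$ and all $i\ne j$.
\item[(c)] $A_{u,i}$ and $A'_{v,i}$, for every edge $uv$ (taken in one order) and every $i$.
\end{itemize}
The two selectors of each pair have different classes. All inner vertices are safe, so $D_G$ is rooted $k$-connected. Its size is polynomial in $k$ and the size of $G$.

\paragraph*{Completeness.}
Let $\chi:V(G)\to\mathbb Z_3$ be a proper coloring, and split $H$ into sets $H_0,H_1,H_2$ of size $m$. Give both $A_{v,i}$ and $A'_{v,i}$ the standard routing with shadow $H_{\chi(v)+i}$, where the index is taken modulo $3$. Every pair in (a)--(c) has disjoint shadows. By Lemma~\ref{lem:sepyes}, $D_G$ has a routing, and so $\ist(D_G)=k$.

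\paragraph*{Soundness.}
Suppose that $\ist(D_G)=k-\sigma$ with $\sigma\le\delta k$. Take trees as in Lemma~\ref{lem:gates}, so that $\eta=475s\le950\sigma$. Write $S_{v,i}$ and $S'_{v,i}$ for the shadows of $A_{v,i}$ and $A'_{v,i}$. By Lemma~\ref{lem:sepno}, each shadow has between $m-\eta$ and $m$ elements, and each pair in (a)--(c) shares at most $\eta$.

Let $U_v=H\setminus(S_{v,1}\cup S_{v,2}\cup S_{v,3})$. By (a),
\[
|U_v|\le 3m-\bigl(3(m-\eta)-3\eta\bigr)=6\eta .
\]
A hub of $S'_{v,i}\setminus S_{v,i}$ lies in $U_v$ or in $S_{v,j}$ for some $j\ne i$. By (b), there are at most $8\eta$ such hubs. Hence $|S'_{v,i}\cap S_{v,i}|\ge m-9\eta$, and so $|S_{v,i}\setminus S'_{v,i}|\le9\eta$. Together with (c), this gives
\[
|S_{u,i}\cap S_{v,i}|\le10\eta\qquad\text{for every edge $uv$ and every $i\in[3]$.}
\]

Each hub $h$ defines a $3$-coloring $\chi_h$ of $G$. Let $\chi_h(v)$ be the least $i$ with $h\in S_{v,i}$, and let it be $1$ if there is none. If an edge $uv$ is monochromatic under $\chi_h$, then $h$ lies in $U_u$, in $U_v$, or in some $S_{u,i}\cap S_{v,i}$. This holds for at most $12\eta+30\eta=42\eta$ of the $3m$ hubs. By averaging, there is a hub $h$ for which the fraction of monochromatic edges under $\chi_h$ is at most
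\[
\frac{42\eta}{3m}=\frac{56\eta}{k}\le\frac{53200\,\sigma}{k}\le\varepsilon .
\]
Therefore, if every $3$-coloring of $G$ leaves more than an $\varepsilon$ fraction of the edges monochromatic, then $\ist(D_G)<(1-\delta)k$. Theorem~\ref{thm:gap} now follows from Lemma~\ref{lem:petrank}. \qed

\section{Conclusion}\label{sec:concl}

\paragraph{Running time.}
For fixed $k$, the digraph of Section~\ref{sec:formal} has size linear in the number of variables and clauses. Trying all choices of out-arcs takes time $2^{O(n)}$ on $n$-vertex digraphs of bounded out-degree. By Lemma~\ref{lem:eth}, this is best possible in the following sense.

\begin{theo}
Assume the Exponential Time Hypothesis. For no fixed $k\ge3$ can {\sc $k$ Independent Trees} be solved in time $2^{o(n)}$, even on $n$-vertex digraphs of out-degree at most $k+2$.
\end{theo}

\paragraph{Strongly $k$-connected digraphs.}
Add arcs from every vertex of $\Omega\cup\{r\}$ to every other vertex. The proofs of Lemmas~\ref{lem:gates} and~\ref{lem:good} are unchanged. Pure paths do not use the new arcs, so the rest of the analysis is unchanged too. After the deletion of any $k-1$ vertices, every remaining vertex reaches a remaining gate, and that gate has an arc to every other vertex. This gives the following.

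\begin{theo}
Theorem~\ref{thm:exact}, without its restrictions on degrees and components, and Theorem~\ref{thm:gap} both hold for strongly $k$-connected digraphs.
\end{theo}

\paragraph{What remains open.}
Our constant $\delta$ is small, and we do not know whether $\ist(D)$ can be approximated within some constant factor. Our reductions also rely on the direction of the strands, so they do not determine the complexity of the problem for undirected graphs.

\appendix
\section{Complexity Results}\label{app}

Besides Menger's theorem and the NP-completeness of $3$-SAT, we use the following.

\begin{lem}[Petrank~\cite{Pet94}; see also~\cite{GS13}]\label{lem:petrank}
There is a constant $\varepsilon>0$ such that it is NP-hard to distinguish $3$-colorable graphs from graphs in which every $3$-coloring leaves more than an $\varepsilon$ fraction of the edges monochromatic.
\end{lem}

\begin{lem}[Impagliazzo, Paturi and Zane~\cite{IPZ01}]\label{lem:eth}
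Under the Exponential Time Hypothesis, $3$-SAT cannot be solved in time $2^{o(L)}$, where $L$ is the total number of variables and clauses.
\end{lem}

\end{document}
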